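\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sing}{Sing}
\begin{document}
\title{\textbf{Short proofs of two formulas for stringy $E$-functions of hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\footnotesize\textbf{Abstract}}
\end{center}
{\footnotesize Schepers and Veys expressed the stringy $E$-function of a canonical hypersurface as a residue of the Hodge zeta function, and deduced from this a closed formula for Brieskorn singularities. We give short proofs of both results, independent of each other. For the first, a partial fraction expansion replaces the appeal to inversion of adjunction. For the second, we sort the arcs on $x_1^{a_1}+\cdots+x_d^{a_d}=0$ by the integer $\min_i a_i\ord x_i$. After rescaling the coordinates, each class is the set of sections of a smooth scheme, and the formula is the sum of a geometric series. This proof needs no zeta function, no inversion of adjunction and no Newton polyhedron.\par}

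\section{Introduction}

\textbf{1.1.} Batyrev's stringy $E$-function \cite{Ba} is a substitute for the Hodge polynomial on varieties with mild singularities. We recall it in the case that we need. All varieties are complex. We write $H(V)\in\mathbb Z[u,v]$ for the Hodge-Deligne polynomial of $V$, which is additive over locally closed decompositions and multiplicative on products. Throughout, $q:=uv=H(\mathbb A^1)$.

\textbf{1.2.} Let $Y$ be a normal irreducible hypersurface in a smooth variety, and let $\widetilde Y\to Y$ be a log resolution with exceptional components $D_j$, $j\in K$. The discrepancy coefficient $b_j$ is the order along $D_j$ of the pull-back of a local generator of the canonical sheaf of $Y$. One calls $Y$ canonical if all $b_j\geq0$. For $L\subset K$, let $D_L^\circ$ consist of the points of $\widetilde Y$ that lie on $D_j$ precisely for $j\in L$. For canonical $Y$ one sets
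\[
E_{st}(Y):=\sum_{L\subset K}H(D_L^\circ)\prod_{j\in L}\frac{q-1}{q^{b_j+1}-1}. \tag{1}
\]
Every log resolution gives the same value \cite[Theorem 3.4]{Ba}. If $0$ is the only singular point of $Y$, its \textit{contribution} is $E_{st}(Y)-H(Y\setminus\{0\})$. For a resolution that is an isomorphism over $Y\setminus\{0\}$, this is the part of (1) with $L\neq\emptyset$.

\textbf{1.3.} The main theorem of Schepers and Veys \cite[Theorem 4.2]{SV} computes the contribution of every canonical Brieskorn singularity. They used it to confirm Batyrev's nonnegativity conjecture for a class of varieties, which Schepers later enlarged \cite{Sc}. (In general the conjecture fails, as Satriano and Usatine have shown \cite{SU}.)

Their proof has three stages. First, $E_{st}$ is identified with a residue of the Hodge zeta function \cite[Proposition 2.3]{SV}. The essential point there is inversion of adjunction, quoted from Stevens \cite{St} or from Ein, Musta\c{t}\u{a} and Yasuda \cite{EMY}. Next, the zeta function is expanded over the faces of the Newton polyhedron by a theorem of Artal, Cassou-Nogu\`es, Luengo and Melle \cite{ACLM}, modelled on \cite{DH}. Finally, the lattice points of the dual cones are compared and the terms are regrouped by inclusion and exclusion. Zeta functions can now also be computed on log smooth models \cite{BN} or on partial resolutions with quotient singularities \cite{LMVV,NY}, each method resting on a general theory of its own.

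\textbf{1.4.} In this paper we reprove both the residue formula (Proposition 2.3) and the Brieskorn formula (Theorem 4.3), with their original hypotheses. Section 2 contains the first proof. The required case of inversion of adjunction is proved there from the Weierstrass preparation theorem, without vanishing theorems or jet schemes. Sections 3 and 4 contain the second proof and do not depend on Section 2. There the three stages above are replaced by the single substitution $x_i=t^{\lceil m/a_i\rceil}y_i$. Section 5 gives an example.

Apart from resolution of singularities and the facts needed for the two statements to make sense, the only substantial result that we quote is the change of variables formula of motivic integration, stated in 3.1.

The tools are known ones. The volume in 3.2 is, up to normalization, the Gorenstein measure of Denef and Loeser \cite{DL2}, who computed it for quotient singularities by substitutions involving $t$. Reading off a volume from a smooth model is the method of Loeser and Sebag \cite{LS}. Rescaling by powers of a uniformizer is familiar for Igusa zeta functions, see for instance \cite{Zu}, and the integers $\lfloor m/a_i\rfloor$ occur in Campesato's zeta functions of real Brieskorn polynomials \cite[Section 8]{Ca}.

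\section{The residue of the Hodge zeta function}

\textbf{2.1.} Let $X$ be a smooth irreducible variety of dimension $d$. Let $f:X\to\mathbb A^1$ be a non-constant morphism whose fibre $Y=f^{-1}(0)$ is irreducible, normal and canonical. Choose an embedded resolution $h:Z\to X$ of $Y$ that is a composition of blow-ups and an isomorphism over $X\setminus\Sing Y$. Let $E_0$ be the strict transform of $Y$, and let $E_i$, $i\in K$, be the other components of $h^{-1}(Y)$. Write $N_i$ and $\nu_i-1$ for the orders along $E_i$ of $f\circ h$ and of the Jacobian of $h$. Thus $N_0=\nu_0=1$. The Hodge zeta function is
\[
\mathcal H_f(T)=\sum_{\emptyset\neq L\subset K\cup\{0\}}H(E_L^\circ)\prod_{i\in L}\frac{(q-1)T^{N_i}}{q^{\nu_i}-T^{N_i}}, \tag{2}
\]
and it is independent of $h$ \cite[Corollary 3.3.2]{DL1}.

Let $\Omega$ be a local volume form on $X$ divided by $f$. Then $h^*\Omega$ has order $\nu_i-N_i-1$ along $E_i$. The Poincar\'e residue $\omega$ of $\Omega$ generates the canonical sheaf of $Y$, and its pull-back to $E_0$ is the residue of $h^*\Omega$. So, for the log resolution $E_0\to Y$, each component of $E_i\cap E_0$ has discrepancy coefficient $\nu_i-N_i-1$. The point of the next lemma is that it also covers the $E_i$ that miss $E_0$.

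\textbf{2.2. Lemma.} \textsl{We have $\nu_i>N_i$ for all $i\in K$.}

\textit{Proof.} Take $p\in E_i$. In suitable analytic coordinates $(x,z)=(x_1,\ldots,x_{d-1},z)$ centred at $h(p)$, the function $f$ is a unit times a Weierstrass polynomial $P(x,z)$, of degree $n$ in $z$. With $dx=dx_1\wedge\cdots\wedge dx_{d-1}$ we may take $\Omega=dx\wedge dz/P$ and, up to sign, $\omega=dx/P_z$. The discriminant $\Delta(x)$ of $P$ vanishes on $\Sing Y$, and it is not identically zero since $Y$ is reduced. After moving $p$ slightly in $E_i$, we find a polydisc around $p$ with a coordinate $s$ such that $\{\Delta\circ h=0\}=E_i=\{s=0\}$ there.

Let $U$ be the cover of this polydisc given by $s=t^r$, where $r=n!$. We regard $x$, $z$ and $\Omega$ as living on $U$. For $t\neq0$ the roots $z_1,\ldots,z_n$ of $P(x,\cdot)$ are distinct, and by the choice of $r$ they have no monodromy. Being bounded, they extend to holomorphic functions on $U$. Put $\omega_j:=dx/P_z(x,z_j)$. For $t\neq 0$ each $z_j$ is locally a function of $x$, so $dx\wedge dz_j=0$. The partial fraction expansion of $1/P$ therefore reads
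\[
\Omega=\sum_{j=1}^n\frac{dx\wedge dz}{P_z(x,z_j)\,(z-z_j)}
=\sum_{j=1}^n\omega_j\wedge\frac{d(z-z_j)}{z-z_j}. \tag{3}
\]

The form $\omega_j$ is the pull-back of $\omega$ under $(x,z_j):U\to Y$. This map sends $\{t\neq0\}$ into the smooth locus. As $E_0\to Y$ is a composition of blow-ups, the map has a meromorphic lift $\rho_j$ to $E_0$, holomorphic outside a set of codimension at least two. Now work near a general point of $\{t=0\}$, where all $\rho_j$ are holomorphic and each $z-z_j$ is a unit times a power of $t$. Two things hold there.
\begin{itemize}
\item The form $\omega_j$ is holomorphic, because $Y$ is canonical and so $\omega$ is holomorphic on $E_0$.
\item The $(d-1)$-form $\omega_j$ restricts to zero on $\{t=0\}$, because $\rho_j$ maps this divisor into $E_0\cap\{\Delta\circ h=0\}$, which has dimension $d-2$.
\end{itemize}
Hence $\omega_j\wedge dt/t$ is holomorphic, and by (3) so is $\Omega$. But the order of $\Omega$ along $\{t=0\}$ is $r(\nu_i-N_i)-1$. Thus $\nu_i>N_i$. \hfill$\blacksquare$

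\textbf{2.3. Proposition} \cite[Proposition 2.3]{SV}\textbf{.} \textsl{In the situation of 2.1, $\mathcal H_f(T)$ has at most a simple pole at $T=q$, and}
\[
E_{st}(Y)=-\frac{1}{q(q-1)}\bigl((T-q)\,\mathcal H_f(T)\bigr)\big|_{T=q}.
\]

\textit{Proof.} By Lemma 2.2, the factor of (2) belonging to $i\in K$ is regular at $T=q$, with value $(q-1)/(q^{\nu_i-N_i}-1)$. The factor belonging to $E_0$ has a simple pole with residue $-q(q-1)$. So the right hand side equals
\[
\sum_{L\subset K}H(E^\circ_{L\cup\{0\}})\prod_{i\in L}\frac{q-1}{q^{\nu_i-N_i}-1}.
\]
Split each smooth divisor $E_i\cap E_0$ into its disjoint components. By 2.1 the sum becomes (1) for $E_0\to Y$. \hfill$\blacksquare$

\section{Volumes of sets of arcs on a hypersurface}

\textbf{3.1.} Put $R=\mathbb C[[t]]$. We use the motivic measure as presented by Looijenga \cite[Sections 2 and 3]{Lo}, followed by $H$. Its values lie in the completion of $\mathbb Z[u^{\pm1},v^{\pm1}]$ in which monomials tend to $0$ when their total degree tends to $-\infty$.

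Let $W$ be a separated flat $R$-scheme of finite type and pure relative dimension $n$, reduced and with reduced closed fibre $W_0$. A \textit{cylinder} is a subset of $W(R)$ given by a constructible set $C$ of sections modulo $t^{l+1}$, for some $l$. Cylinders are measurable, and the measure $\mu_W$ is additive. If $W$ is smooth over $R$, the cylinder given by $C$ has measure $H(C)q^{-ln}$. In particular,
\[
\mu_W(W(R))=H(W_0). \tag{4}
\]
Complex varieties are viewed as $R$-schemes by base change. In the notation of 1.2, take the arcs on $\widetilde Y$ that have contact order $n_j$ with each $D_j$. The usual count of jets in local coordinates shows that they form a cylinder of measure
\[
H(D_L^\circ)\prod_{j\in L}(q-1)q^{-n_j},\qquad L=\{j\mid n_j>0\}. \tag{5}
\]

\textbf{Change of variables} \cite[Theorem 3.2]{Lo}\textbf{.} \textsl{Let $\varphi:W\to W'$ be an $R$-morphism between two such schemes of the same relative dimension, with $W$ smooth over $R$. Let $\mathcal J_\varphi$ be the $0$th Fitting ideal of $\Omega_{W/W'}$. If $\varphi$ is injective on a measurable set $B\subset W(R)$, then $\varphi(B)$ is measurable and $\mu_{W'}(\varphi(B))=\int_Bq^{-\ord\mathcal J_\varphi}\,d\mu_W$.}

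\textbf{3.2.} Let $Y=\{f=0\}\subset\mathbb A^d$ be a reduced hypersurface. Write $f_i=\partial f/\partial x_i$, and let $\widehat{dx}_i$ be the wedge product of the $dx_j$ with $j\neq i$. On the smooth locus of $Y$, the Poincar\'e residue is the nowhere vanishing form $\omega$ with $\widehat{dx}_i=\pm f_i\,\omega$ for all $i$. The same holds, with relative forms, for a hypersurface over $R$.

For $x\in Y(R)$ put $e(x)=\min_i\ord f_i(x)$. For a cylinder $A\subset Y(R)$ on which $e$ is bounded, define
\[
\vol(A):=\sum_{c\geq0}q^c\,\mu_Y(A\cap\{e=c\}).
\]

\textbf{Lemma.} \textsl{Let $W$ be smooth over $R$ of relative dimension $d-1$, and let $\varphi:W\to Y_R$ be an $R$-morphism. Let $\eta$ be a regular relative $(d-1)$-form on $W$ with $\varphi^*\widehat{dx}_i=\pm\varphi^*(f_i)\,\eta$ for all $i$. If $\varphi$ maps a cylinder $B$, on which $\ord\eta$ is bounded, bijectively onto $A$, then}
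\[
\vol(A)=\int_Bq^{-\ord\eta}\,d\mu_W .
\]

\textit{Proof.} The ideal $\mathcal J_\varphi$ is locally generated by the coefficients of the forms $\varphi^*\widehat{dx}_i$. Hence $\ord\mathcal J_\varphi=e\circ\varphi+\ord\eta$. Apply change of variables to $B\cap\{e\circ\varphi=c\}$, multiply by $q^c$, and sum over the finitely many values of $c$. \hfill$\blacksquare$

\section{The contribution of a Brieskorn singularity}

\textbf{4.1.} From now on $f=x_1^{a_1}+\cdots+x_d^{a_d}$ with all $a_i\geq2$, and $Y=\{f=0\}\subset\mathbb A^d$. Set
\[
I=\{1,\ldots,d\},\qquad k=\lcm(a_1,\ldots,a_d),\qquad \alpha_i=k/a_i,\qquad \Sigma=\alpha_1+\cdots+\alpha_d .
\]
We assume that $Y$ is canonical. By Reid's criterion \cite[Proposition (4.3)]{Re}, this means $\Sigma-k\geq1$. For $J\subset I$ let
\[
M_J:=\Bigl\{\,\sum_{i\notin J}x_i^{a_i}=0\Bigr\}\subset\mathbb A^{I\setminus J}.
\]
This is the variety $M_{\tau_J}$ of \cite{SV}, and $M_I$ is a point. For an integer $m\geq1$ put
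\[
J(m):=\{i\in I\mid a_i\nmid m\},\qquad \varepsilon(m):=m-\sum_{i\in I}\lfloor m/a_i\rfloor .
\]

\textbf{4.2. Proposition.} \textsl{The contribution of the origin to $E_{st}(Y)$ is}
\[
\sum_{m\geq1}\bigl(H(M_{J(m)})-1\bigr)\,q^{\varepsilon(m)}.
\]

\textit{Proof.} Consider the cylinder
\[
A_m:=\{x\in Y(R)\mid \min_i a_i\ord x_i=m\}.
\]
On it $e(x)=\min_i(a_i-1)\ord x_i<m$, so $\vol(A_m)$ is defined. We compute this volume twice with Lemma 3.2.

\textit{On a resolution.} Take any log resolution $h:\widetilde Y\to Y$ that is an isomorphism over $Y\setminus\{0\}$ and pulls back the ideal $(x_1^{a_1},\ldots,x_d^{a_d})$ to the ideal of a divisor $\sum_{j\in K} c_jD_j$. All $c_j$ are positive. By the valuative criterion of properness, every nonzero arc on $Y$ lifts uniquely to $\widetilde Y$. The lifts of the arcs in $A_m$ are the arcs whose contact orders $n_j$ with the $D_j$ satisfy $\sum c_jn_j=m$. The form $\eta=h^*\omega$ has order $\sum b_jn_j$ on such an arc. So (5) gives the finite sum
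\[
\vol(A_m)=\sum_{\sum c_jn_j=m}H(D_L^\circ)\prod_{j\in L}(q-1)q^{-(b_j+1)n_j},\qquad L=\{j\mid n_j>0\}.
\]
When $m$ runs over the positive integers, each nonzero $(n_j)\in\mathbb Z_{\geq0}^K$ occurs once. Since $\sum_{n\geq1}q^{-(b_j+1)n}=1/(q^{b_j+1}-1)$, comparison with (1) shows that $\sum_{m\geq1}\vol(A_m)$ is the contribution of the origin.

\textit{By rescaling.} Put $J=J(m)$, $w_i=\lceil m/a_i\rceil$ and $|w|=\sum w_i$. An arc $x\in Y(R)$ lies in $A_m$ exactly when $x_i=t^{w_i}y_i$ with all $y_i\in R$ and with $y_i$ a unit for some $i\notin J$. The equation of $Y$ becomes
\[
F(y):=t^{-m}f(t^{w_1}y_1,\ldots,t^{w_d}y_d)=\sum_{i\notin J}y_i^{a_i}+\sum_{i\in J}t^{a_iw_i-m}y_i^{a_i}=0,
\]
where all exponents of $t$ in the last sum are positive. Let $W$ be the open subscheme of $\{F=0\}\subset\mathbb A^d_R$ on which some $y_i$ with $i\notin J$ is invertible (it is empty if $J=I$). Then $\varphi(y)=(t^{w_i}y_i)_i$ maps $W(R)$ bijectively onto $A_m$. Since $F_i:=\partial F/\partial y_i$ equals $a_iy_i^{a_i-1}$ for $i\notin J$, the scheme $W$ is smooth over $R$. Its closed fibre is $(M_J\setminus\{0\})\times\mathbb A^J$.

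Let $\omega_W$ be the Poincar\'e residue on $W$, which vanishes nowhere. The chain rule gives $F_i=t^{w_i-m}\varphi^*(f_i)$, and hence
\[
\varphi^*\widehat{dx}_i=t^{|w|-w_i}\,\widehat{dy}_i=\pm t^{|w|-w_i}F_i\,\omega_W=\pm\varphi^*(f_i)\,t^{|w|-m}\omega_W .
\]
Here $|w|\geq m\Sigma/k>m$. So Lemma 3.2 applies with $\eta=t^{|w|-m}\omega_W$, and (4) yields
\[
\vol(A_m)=q^{m-|w|}\bigl(H(M_J)-1\bigr)q^{|J|}=\bigl(H(M_J)-1\bigr)q^{\varepsilon(m)},
\]
because $|w|-|J|=\sum_i\lfloor m/a_i\rfloor$. \hfill$\blacksquare$

\textbf{4.3.} It remains to sum this series and to write the result in the notation of \cite[4.1 and 4.2]{SV}, which is as follows. For $J\subsetneq I$ let $g_J=\gcd\{\alpha_i\mid i\notin J\}$. Let $\mathcal S$ consist of the $J\subsetneq I$ such that $g_{J\setminus\{j\}}<g_J$ for every $j\in J$; in particular $\emptyset\in\mathcal S$. With $\alpha=(\alpha_1,\ldots,\alpha_d)$ and the standard basis vectors $\mathbf e_j$, put
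\[
\delta_J^l=\frac{l}{g_J}\,\alpha+\sum_{j\in J}\frac{g_J-(l\alpha_j\bmod g_J)}{g_J}\,\mathbf e_j\qquad(1\leq l\leq g_J),
\]
and let $\sigma(\delta_J^l)$ be the sum of its coordinates. The polynomials $p_J(q)$, $J\subsetneq I$, are determined recursively by
\[
\sum_{J'\subset J}p_{J'}(q)=q^{\Sigma-k+|J|}\sum_{l=1}^{g_J}q^{\,kl/g_J-\sigma(\delta_J^l)}. \tag{6}
\]

\textbf{Theorem} \cite[Theorem 4.2]{SV}\textbf{.} \textsl{A canonical Brieskorn singularity contributes
\[
\frac{1}{q^{\Sigma-k}-1}\sum_{J\in\mathcal S}\bigl(H(M_J)-1\bigr)\,p_J(q)
\]
to the stringy $E$-function.}

\textit{Proof.} We have $J(m+k)=J(m)$ and $\varepsilon(m+k)=\varepsilon(m)-(\Sigma-k)$. So the series of Proposition 4.2 sums to
\[
\frac{1}{q^{\Sigma-k}-1}\sum_{m=1}^{k}\bigl(H(M_{J(m)})-1\bigr)\,q^{\Sigma-k+\varepsilon(m)}. \tag{7}
\]
The terms with $J(m)=I$ vanish. For $J\subsetneq I$ we have $k/g_J=\lcm\{a_i\mid i\notin J\}$, so
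\[
J(m)\subset J\iff k/g_J\text{ divides }m. \tag{8}
\]
If $J=J(m)\neq I$, then $J\in\mathcal S$. Indeed, $g_{J\setminus\{j\}}$ divides $g_J$ for $j\in J$, and by (8) equality would give $J(m)\subset J\setminus\{j\}$. It therefore suffices to prove, for all $J\subsetneq I$, that
\[
p_J(q)=\sum_{1\leq m\leq k,\ J(m)=J}q^{\Sigma-k+\varepsilon(m)}. \tag{9}
\]
By (8), the $m\leq k$ with $J(m)\subset J$ are the numbers $m=kl/g_J$ with $1\leq l\leq g_J$. For such $m$ we have $l\alpha_i/g_J=m/a_i$. Thus the $i$th coordinate of $\delta_J^l$ is $\lfloor m/a_i\rfloor$ for $i\notin J$ and $\lfloor m/a_i\rfloor+1$ for $i\in J$. This gives $|J|+kl/g_J-\sigma(\delta_J^l)=\varepsilon(m)$, so the right hand sides of (9) satisfy the recursion (6). \hfill$\blacksquare$

\textbf{4.4. Remark.} Formula (9) also recovers \cite[Lemma 4.2]{SV}, which enters their application to stringy Hodge numbers. Since $\varepsilon(m)\geq-m(\Sigma-k)/k$, each $p_J$ is a polynomial with nonnegative coefficients. It is zero for $J\notin\mathcal S$. It is nonzero for $J\in\mathcal S$, because then $J(k/g_J)=J$ by (8).

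\section{An example}

\textbf{5.1.} For computations one can use (7) directly. Take the exponents $(5,5,6,6,6,6,6)$ from \cite[5.3]{SV}. Then $k=30$, $\Sigma-k=7$ and $\varepsilon(m)=m-2\lfloor m/5\rfloor-5\lfloor m/6\rfloor$. Only the multiples of $5$ or $6$ contribute:
\[
\begin{array}{c|c|c}
m & J(m) & 7+\varepsilon(m)\\ \hline
5,\ 10,\ 15,\ 20,\ 25 & \{3,4,5,6,7\} & 10,\ 8,\ 6,\ 4,\ 2\\
6,\ 12,\ 18,\ 24 & \{1,2\} & 6,\ 5,\ 4,\ 3\\
30 & \emptyset & 0
\end{array}
\]
Hence $p_{\{3,4,5,6,7\}}=q^{10}+q^8+q^6+q^4+q^2$, $p_{\{1,2\}}=q^6+q^5+q^4+q^3$ and $p_\emptyset=1$. These are the polynomials found by Schepers and Veys, who checked the resulting contribution against an explicit log resolution.

\end{document}
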